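# Disorder-tolerant high harmonics in loaded SQUID radiation comb generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a Josephson radiation comb generator made of $N$ flux-driven SQUIDs in series with a resistive load, keeping the coupling through the load exactly. First we show that the usual description by independent SQUIDs fails for nearly symmetric devices: an asymmetry spread previously considered tolerable can make the two halves of the array jump in opposite directions. We then consider strongly asymmetric SQUIDs driven through many flux quanta. For these we obtain the spectrum with a rigorous error bound that is uniform in $N$ and in the loop areas, and that includes inductance and capacitance. The power available in the $n$th harmonic falls only as $n^{-2/3}$, and this exponent is optimal for sinusoidal driving in the resistively shunted model. Fifty SQUIDs with 5% junction errors and 1% rms area errors deliver at least 19 pW at 100 GHz, compared with the 0.1–1 pW estimated earlier for 0.7% junction errors. The cost is a flux amplitude 37 times larger.

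## I. Introduction

A superconducting quantum interference device (SQUID) driven by a periodic flux emits a comb of harmonics of the driving frequency. This Josephson radiation comb generator was proposed in Ref. [1] and adapted to extended junctions in Ref. [2]. It has since been demonstrated with a single SQUID in the 4–8 GHz band [3] and applied to spectroscopy [4]. Related sources use current-driven junction chains [5] or relaxation oscillators [6].

Larger output requires arrays, whose elements are never identical. For identical high-$T_c$ SQUIDs, Ref. [1] predicted up to 0.5 nW at 200 GHz. Bosisio, Giazotto and Solinas [7] then simulated the effects of inductance, capacitance and fabrication errors. For 50 niobium SQUIDs driven at 1 GHz, with spreads of 1% in area and 0.5% in asymmetry, they estimated 0.1 nW at 20 GHz and 0.1–1 pW at 100 GHz. To our knowledge this remains the only such estimate for a disordered array. It treats the SQUIDs as independent and absorbs the load into an effective shunt resistance.

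Here we remove that approximation, show that it fails at the operating point of Ref. [7], and find an operating point at which a larger high-frequency output can be proved. The area tolerance at harmonic $n$ improves from order $n^{-1}$ to order $n^{-2/3}$, and the output power decays algebraically with $n$.

Several ingredients are known. The separation of an array into mean and relative motion is standard [8]. So are the Bessel-function harmonics of a junction with a sinusoidally imposed phase, and Josephson frequency multiplication in general [9,10]. Flux amplitudes beyond one flux quantum were explored for a single SQUID in Ref. [3]. Landau proved the uniform Bessel bound that we use and pointed out its value in perturbative expansions [11]. Our contribution is the control, to all orders, of the harmonics of a nonlinear, loaded and disordered array.

Section II sets up the circuit. Section III treats the nearly symmetric array, then the asymmetric one, its area tolerance and the optimality of its spectrum. Section IV gives numerical guarantees and their limitations, and Sec. V concludes. The longer proofs are in the appendices. All results are analytical.

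## II. Theoretical analysis

### A. Single SQUID

Let $\nu$ be the driving frequency, $\tau=2\pi\nu t$, and $\varphi_j$ the phase across SQUID $j$. We write its supercurrent as $I_jF_j(\varphi_j,\tau)$, where $I_j$ is a current scale.

For the *nearly symmetric* SQUID of Ref. [7] without inductance, $I_j=I_+$ is the total critical current and

$$
F_j=\cos\phi\,\sin\varphi_j+r_j\sin\phi\,\cos\varphi_j,\qquad \phi=\frac{\pi}{2}(1-\varepsilon\cos\tau). \tag{1}
$$

Here $r_j$ is the asymmetry and $\varepsilon$ sets the drive amplitude.

In our *asymmetric* SQUID, a large junction of critical current $I_j$ joins the two terminals directly. The other arm contains a small junction of critical current $\rho_jI_j$ and the loop inductance $L_j$. This arm picks up a flux $\Phi_j$, with $2\pi\Phi_j/\Phi_0=x_j\sin\tau+\theta_j$. Flux quantization gives

$$
F_j=\sin\varphi_j+\rho_j\sin\chi_j,\qquad \chi_j+\beta_j\sin\chi_j=\varphi_j+x_j\sin\tau+\theta_j, \tag{2}
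$$

where $\beta_j=2\pi L_j\rho_jI_j/\Phi_0<1$. As in Ref. [7], the loop responds instantaneously, and resistance and capacitance are lumped at the terminals. We assume that the drive does not link the circuit formed by the large junctions and the load.

### B. SQUID array with load resistor

The array is connected to a load $R_L$ and biased by a current $I_B$. Current conservation requires

$$
\frac{\Phi_0}{2\pi}\Big(C_j\ddot\varphi_j+\frac{\dot\varphi_j}{R_j}\Big)+I_jF_j=I_B-\frac{V}{R_L},\qquad V=\frac{\Phi_0}{2\pi}\sum_k\dot\varphi_k .
$$

We allow errors in junction size, so that $I_j$, $1/R_j$ and $C_j$ vary in proportion. Let $I_0$ be the harmonic mean of the $I_j$, and set

$$
w_j=I_0/I_j,\qquad R_j=w_jR,\qquad C_j=C/w_j .
$$

A bar denotes the average over the array, so $\bar w=1$. A prime denotes $d/d\tau$. Then

$$
c\varphi_j''+\frac{\varphi_j'}{\alpha}+F_j=w_j\Big(\delta-\frac{\bar\varphi'}{\alpha_L}\Big), \tag{3}
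$$

$$
\alpha=\frac{I_0R}{\Phi_0\nu},\qquad \alpha_L=\frac{I_0R_L}{N\Phi_0\nu},\qquad c=\frac{2\pi\Phi_0\nu^2C}{I_0},\qquad \delta=\frac{I_B}{I_0}.
$$

Averaging over $j$ gives

$$
c\bar\varphi''+\frac{\bar\varphi'}{\alpha_e}+\bar F=\delta,\qquad \alpha_e=\frac{\alpha}{K},\qquad K=1+\frac{NR}{R_L}. \tag{4}
$$

The effective resistance $R/K$ of Ref. [7] therefore governs the mean phase only. Relative motion is damped by $R$ itself.

The output voltage is $V=N\Phi_0\nu\,\bar\varphi'=\sum_nV_ne^{in\tau}$. The power in the $n$th line is $P_n=2|V_n|^2/R_L$.

## III. Results

### A. Uncertainty on the asymmetry of nearly symmetric SQUIDs

Take identical SQUIDs with $C=0$ and any current-phase relation $F$, which may include a loop inductance. Small deviations $\xi_j$ from an in-phase solution obey

$$
\bar\xi'=-\alpha_eF_\varphi\,\bar\xi,\qquad (\xi_j-\bar\xi)'=-\alpha F_\varphi\,(\xi_j-\bar\xi),
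$$

where $F_\varphi=\partial F/\partial\varphi$. Whenever a common displacement is amplified by a factor $G$, a difference between SQUIDs is thus amplified by $G^K$.

A delayed $\pi$-jump starts with such an amplification, because the phase is left near a maximum of the potential. The array of Ref. [7] has $K=21$, so a modest $G=5$ gives $G^K>10^{14}$. The next result shows the nonlinear outcome.

**Proposition 1.** *Use Eq. (1) with the parameters of Ref. [7]:*

$$
N=50,\quad I_+=100\ \mu\text{A},\quad R=20\ \Omega,\quad R_L=50\ \Omega,\quad \nu=1\ \text{GHz},\quad \varepsilon=0.9,\quad \delta=10^{-3},\quad C=0 .
$$

*Let half of the SQUIDs have $r_j=0.015$ and the others $r_j=0.005$, with all $\varphi_j(0)=0$. Then the two halves jump in opposite directions at every crossing of $\Phi_0/2$. Over any time interval,*

$$
\Big|\int V\,dt\Big|<\frac{N\Phi_0}{10}.
$$

The proof is in Appendix A. This array has exactly the mean asymmetry (0.01) and standard deviation (0.005) recommended in Ref. [7]. Independent SQUIDs would produce pulses of area close to $N\Phi_0/2$, five times the bound. Output estimates based on independent SQUIDs therefore cannot be relied upon at this operating point.

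### B. Asymmetric SQUIDs with finite inductance and capacitance

The SQUID of Eq. (2) avoids this instability, because its large junction can remain near the potential minimum throughout the cycle. In this subsection and the next we set $I_B=0$.

Let $g$ be the causal Green function of $c\partial_\tau^2+\alpha^{-1}\partial_\tau+1$, and let $g_e$ be the same function with $\alpha_e$ in place of $\alpha$. Define $f_j=F_j-\varphi_j$. Solving Eqs. (3) and (4) for $\bar\varphi$ and for $\varphi_j-w_j\bar\varphi$ gives the exact relations

$$
\varphi_j=-g*f_j+w_j\,(g-g_e)*\bar f, \tag{5}
$$

$$
V_n=-\frac{iN\Phi_0\nu\,n}{1-cn^2+in/\alpha_e}\,\bar f_n , \tag{6}
$$

where $\bar f_n$ is the $n$th Fourier coefficient of $\bar f$.

Capacitance and load enter our estimates through $\gamma=\int|g|$ and $m=\int|g-g_e|$. For $\beta_c\equiv c\alpha^2\le1/4$, Appendix B shows that

$$
\gamma=1,\qquad m\le2\Big(1-\frac1K\Big),\qquad m\big|_{C=0}=2\Big(1-\frac1K\Big)K^{-1/(K-1)} . \tag{7}
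$$

Choose constants such that, for all $j$,

$$
\lambda\ge\gamma\rho_j+mw_j\bar\rho,\qquad M\ge\gamma+mw_j,\qquad 1>\beta\ge\beta_j .
$$

We also write

$$
S(u)=\sinh u-u,\qquad a_j=\frac{2J_1(\beta_j)}{\beta_j}\ge1-\frac{\beta^2}{8},\qquad b=0.6749 .
$$

**Theorem.** *Suppose that some $\Delta\ge0$ and $A,u>0$ satisfy*

$$
A\ge e^{\Delta+u+\beta A/2},\qquad u\ge\lambda A+MS(u),\qquad \frac{\lambda}{1-\beta}+M(\cosh u-1)<1. \tag{8}
$$

*Then, for all $N$, $x_j$ and $\theta_j$, the array has a periodic state with $|\varphi_j|\le u$. The solution starting from rest approaches it exponentially. Its harmonics obey the following bounds.*

*(a) Let $s_j=\sin\theta_j$ for even $n$ and $s_j=-i\cos\theta_j$ for odd $n$. For every $n\ge1$,*

$$
\Big|\bar f_n-\frac1N\sum_j\rho_ja_js_jJ_n(x_j)\Big|\le b\,n^{-1/3}\big[\bar\rho(A-1)+S(u)\big].
$$

*(b) Suppose that $|\theta_j-\pi/2|\le\Delta$ for all $j$, and let $A_-$ satisfy $A_-\ge e^{-\Delta-(\lambda+\beta/2)A_-}$. For every even $n\ge2$,*

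$$
\Big|\bar f_n-\frac1N\sum_j\rho_ja_jJ_n(x_j)\Big|\le b\,n^{-1/3}\bar\rho E,\qquad E=\frac{A+A_-}{2}-1+\frac{S(u)}{\bar\rho}.
$$

The proof is in Appendix B. The essential point is the factor $n^{-1/3}$. The largest value of $J_n$ is itself of order $n^{-1/3}$, so an ordinary error estimate, independent of $n$, would exceed the signal at high harmonics. Here the error remains a fixed fraction of the peak signal. Part (b) is sharper because a symmetry at the bias $\Phi_0/4$ removes every second order of the expansion.

### C. Uncertainty on the SQUID areas

A relative area error $\zeta_j$ rescales both the amplitude and the offset of the flux. To generate an even harmonic $n$ we choose

$$
x_j=(1+\zeta_j)\big(n+\tfrac34n^{1/3}\big),\qquad \theta_j=\frac\pi2(1+\zeta_j). \tag{9}
$$

This places the array near the first maximum of $J_n$. Appendix C proves that

$$
n^{1/3}J_n\big(n+(\tfrac34+d)\,n^{1/3}\big)\ge0.639-0.7\,d^2>0\qquad(n\ge100,\ |d|\le\tfrac34). \tag{10}
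$$

**Corollary 1.** *Let $n\ge100$ be even and put $h=n^{2/3}+\frac34$. Assume Eqs. (8) and (9), with*

$$
|\zeta_j|\le\min\Big(\frac{3}{4h},\frac{2\Delta}{\pi}\Big),\qquad \overline{\zeta^2}\le\sigma_A^2,\qquad \rho_j\le\kappa\bar\rho .
$$

*Define $Q=(1-\beta^2/8)(0.639-0.7\kappa h^2\sigma_A^2)-bE$. If $Q>0$, every such array delivers*

$$
P_n\ge\frac{2(N\Phi_0\nu)^2}{R_L}\,\frac{\bar\rho^{\,2}\,n^{4/3}\,Q^2}{(1-cn^2)^2+n^2/\alpha_e^2}. \tag{11}
$$

*Proof.* Apply Eq. (10) with $d=h\zeta_j$, average with the weights $\rho_ja_j$, and use part (b) of the Theorem and Eq. (6). ∎

No distribution or independence of the errors is assumed. For $C=0$ and $n\gg\alpha_e$, the right side of Eq. (11) is asymptotic to

$$
2R_L\big[(1-1/K)\,\bar\rho I_0Q\big]^2\,n^{-2/3},
$$

and the admissible area spread is of order $n^{-2/3}$.

For comparison, the switching-time jitter found in Ref. [7] multiplies the mean amplitude by $\exp(-n^2\sigma_A^2/2\varepsilon^2)$. That limits the spread to order $n^{-1}$. In the present regime even a fixed Gaussian spread imposes no such cutoff.

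**Corollary 2.** *Let $C=0$, and let the SQUIDs differ only by Gaussian area errors of fixed standard deviation $\sigma_A>0$. Take $n$ odd, $\theta_j=0$, $x_j=n(1+\zeta_j)$ and $\rho_j=k_0n^{-2/3}$, with all other circuit parameters fixed. For sufficiently small $k_0>0$ there is a $k_1>0$ such that the disorder average satisfies $\langle P_n\rangle\ge k_1n^{-10/3}$ for all large $n$.*

The proof is also in Appendix C.

### D. Optimality of the exponent

**Proposition 2.** *Neglect loop inductance and capacitance. Allow any asymmetries, areas and flux offsets, and any amplitude of the sinusoidal drive, in either Eq. (1) or Eq. (2). Every state in which the $e^{i\varphi_j}$ have the period of the drive satisfies*

$$
P_n\le D\,I_0^2R_L\,n^{-2/3},
$$

*where $D$ depends only on $\alpha$, $\delta$ and $\max_jw_j$.*

The proof is in Appendix D. Within this model, no choice of operating point or of $N$ improves the exponent reached in Corollary 1.

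## IV. Experimental feasibility

We now evaluate Eq. (11) at 100 GHz with all the errors present together. As in Ref. [7], we take $N=50$, $R_L=50\ \Omega$ and $\nu=1$ GHz. Put $I_2=\bar\rho I_0$. We allow the following deviations:

- Each large junction may differ by 5% from $I_0$, and each small junction by 5% from $I_2$.
- Each loop inductance may differ by 5% from its nominal value $L_g$.
- Each area may differ by 3% from its nominal value.

For comparison, the asymmetry spread of Ref. [7] corresponds to independent junction errors of 0.7%.

Table I lists three designs. Design A has the total critical current, shunt resistance and loop inductance of the final estimate of Ref. [7], which also sets $C=0$. Design B includes a capacitance of 100 fF, and design C has larger junctions and a smaller inductance.

**Table I.** Lower bounds on the power at 100 GHz, valid for every array within the stated tolerances.

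| Design | $I_0,\ I_2$ (μA) | $L_g$ (pH) | $R$ (Ω) | $C$ (fF) | $\sigma_A=1\%$ | $\sigma_A=2\%$ | $\sigma_A=3\%$ |
|---|---|---|---|---|---|---|---|
| A | 95, 5 | 10 | 20 | 0 | 19 pW | 11 pW | 2.4 pW |
| B | 95, 5 | 10 | 2.5 | 100 | 12 pW | 6.9 pW | 1.4 pW |
| C | 650, 50 | 1 | 2 | 0 | 210 pW | 120 pW | 26 pW |

The entries can be checked by hand. The tolerances give $\kappa=1.106$ and $w_j\le1.053$. The remaining inputs are:

| Design | $K$ | $\beta_c$ | bound on $m$ | $\alpha_e$ | $cn^2$ |
|---|---|---|---|---|---|
| A | 21 | 0 | 1.636 | 43.75 | 0 |
| B | 3.5 | 0.18 | 1.429 | 32.82 | 0.137 |
| C | 3 | 0 | 0.770 | 209.6 | 0 |

All three designs admit the constants

$$
\lambda=0.149,\quad M=2.73,\quad \beta=0.168,\quad \Delta=0.0472,\quad A=1.5,\quad u=0.23,\quad A_-=0.794 .
$$

Indeed, $S(u)<0.002034$, and the three conditions (8) read $1.5>1.497$, $0.23>0.2291$ and $0.26<1$. The condition on $A_-$ reads $0.794>0.793$. It follows that $bE<0.126$ and

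$$
Q\ge0.9964\,(0.639-385\,\sigma_A^2)-0.126 .
$$

This gives $Q\ge0.472$, $0.357$ and $0.165$ for the three area spreads. The coefficient of $Q^2$ in Eq. (11) is 88.3, 54.8 and 956 pW for designs A, B and C.

At equal area spread, design A exceeds the 0.1–1 pW of Ref. [7] by a factor of 19–190. If the spectra there count only positive Fourier frequencies, this factor should be halved. With the drive retuned to $n=300$, design A still delivers at least 6 pW at 300 GHz, for $\sigma_A=1\%$ and $|\zeta_j|\le1.6\%$.

The gain has costs and limits.

1. **Drive.** Equation (9) requires a flux amplitude of $16.5\,\Phi_0$ at $n=100$, against $0.45\,\Phi_0$ in Ref. [7]. For a loop of $100\ \mu\text{m}^2$ this is a field amplitude of 0.34 mT. The layout must keep this flux out of the output circuit.
2. **Spectral shape.** The guarantee concerns a line near the top of the comb, selected by the drive amplitude. Lower lines oscillate with the amplitude, so the comb is not flat. We do not improve on the figure of 0.1 nW quoted at 20 GHz.
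3. **Damping.** Design B needs its lower resistance. With $R=20\ \Omega$ and $C=100$ fF one has $\beta_c\approx12$, so the relative motion is underdamped even though the mean motion is overdamped.
4. **Model.** As in Ref. [7], we use a lumped circuit at zero temperature, without wire inductance or mutual inductances. Variations of $R_j$ and $C_j$ that are unrelated to junction size are not included.

## V. Conclusions

The load of a SQUID comb generator damps only the mean phase of the array. In nearly symmetric arrays this lets small differences between SQUIDs grow until the collective pulse is lost, at a level of disorder previously considered safe.

Strongly asymmetric SQUIDs under a large sinusoidal drive avoid the problem. Their periodic state is stable, and its harmonics are array averages of Bessel functions up to an explicit error. The resulting power law has the optimal exponent. The guaranteed output at 100 GHz is about an order of magnitude or more above the earlier estimate, with junction errors seven times larger. Whether a comparable guarantee is possible with a drive smaller than one flux quantum remains open.

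## Appendix A: Proof of Proposition 1

Write $r_j=r_0\pm\sigma$ with $r_0=0.01$ and $\sigma=0.005$. By uniqueness, each half of the array has a single phase, which we write as $-(\mu\pm\eta)$. Put $p=\cos\phi$ and $q=\sin\phi>0$. Equation (3) becomes

$$
\mu'=\alpha_e\big[-\delta-p\sin\mu\cos\eta+qr_0\cos\mu\cos\eta-q\sigma\sin\mu\sin\eta\big],
$$

$$
\eta'=\alpha\cos\mu\,\big[-(p+qr_0\tan\mu)\sin\eta+q\sigma\cos\eta\big],
$$

with $\alpha=967.2$ and $\alpha_e=46.06$.

Let $s$ be the value of $\tau$ measured from the nearest zero of $p$, which we call a node. Then $|p|=\sin(0.45\pi|\sin s|)$ increases with $|s|$. For $|s|\le0.1$ we have $1.40|s|\le|p|\le1.414|s|$ and $q\ge0.99$.

We work up to the first time at which $|\mu|=0.3$, and show that this time never occurs. Until then $\alpha\cos\mu>923$. Also $0<\eta<\pi$ for $\tau>0$, since $\eta'$ points inward at both ends of this interval.

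*Relative motion.* Set $Z=\tan(\eta/2)$ where $p<0$ and $Z=\cot(\eta/2)$ where $p>0$. Then

$$
Z'=\alpha\cos\mu\,\big[(|p|+e)Z+\tfrac12q\sigma(1-Z^2)\big],\qquad |e|\le0.0031 .
$$

For $0\le s\le0.03$ and $Z\le0.1$, this gives $Z'>1.9$. Hence $Z\ge0.05$ at $s=0.03$.

For $Z\le5$, the bracket is at least $(|p|-0.0156)Z$. Since

$$
923\int_{0.03}^{0.1}(1.4s-0.0156)\,ds>4.8>\ln100,
$$

we have $Z\ge5$ by $s=0.1$. This inequality persists while $|p|>0.0156$, and so until $s=-0.012$ at the next node. It also holds from $\tau=0$ until $s=-0.012$ at the first node.

Thus $\eta$ passes between $(0,0.4)$ and $(\pi-0.4,\pi)$ at each node. Moreover, $p\cos\eta\ge\frac{12}{13}|p|$ except when $-0.012<s<0.1$.

*Mean motion.* Because $\sin\eta\ge0$, the first equation gives

$$
|\mu|'\le\alpha_e\big(0.011-p\cos\eta\,\sin|\mu|\big).
$$

For $|s|\ge0.1$ we have $p\cos\eta\ge0.129$. There $|\mu|'<-0.08$ whenever $|\mu|\ge0.1$. In particular, $|\mu|\le0.1$ on entering the first window $|s|\le0.1$.

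If $|\mu|\le0.1$ on entering a window, Gronwall's inequality gives, throughout that window,

$$
|\mu|\le(0.1+0.2\times0.011\,\alpha_e)\exp\big[0.707\,\alpha_e(0.1^2+0.012^2)\big]<0.29 .
$$

The interval between windows has length $\pi-0.2$, which suffices to restore $|\mu|\le0.1$. By induction, $|\mu|<0.29$ at all times. Therefore $|\int V\,dt|<0.58\,N\Phi_0/2\pi<N\Phi_0/10$. ∎

## Appendix B: Proof of the Theorem

**1. The kernels.** For $\beta_c\le1/4$, each of $g$ and $g_e$ is a normalized decaying exponential or a convolution of two. Each is therefore nonnegative, has unit integral and has a single maximum. This gives $\gamma=1$.

For $c>0$, the Laplace transforms show that $g-g_e=g*g_e'/\alpha_L$. Integrating the equation for $g_e$ up to its maximum gives $\max g_e\le\alpha_e$. Hence $m\le2\alpha_e/\alpha_L=2(1-1/K)$.

For $c=0$, the functions $\alpha e^{-\alpha\tau}$ and $\alpha_ee^{-\alpha_e\tau}$ cross once, at $\tau=\ln K/(\alpha-\alpha_e)$. Direct integration gives the last formula in Eq. (7).

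**2. A norm that controls harmonics.** Let $\mathcal B$ be the set of functions

$$
v(\tau)=\int_{\mathbb R^2}e^{i(y_1\sin\tau+y_2\cos\tau)}\,d\omega(y),
$$

where $\omega$ is a finite complex measure. Let $\|v\|$ be the infimum of the total variation of $\omega$ over all such representations. This is the algebra of Fourier–Stieltjes transforms [12] restricted to a circle. It is complete, being a quotient of the algebra of measures by a closed ideal. It has four properties.

- We have $\sup|v|\le\|v\|$ and $\|e^{i(x\sin\tau+\theta)}\|=1$ for all real $x$ and $\theta$.
- Multiplication convolves the measures, so $\|v_1v_2\|\le\|v_1\|\,\|v_2\|$.
- A time shift rotates the measure, so $\|G*v\|\le\|v\|\int|G|$ for every integrable kernel $G$.
- The $n$th Fourier coefficient of the integrand has modulus $|J_n(|y|)|$. Landau's inequality [11] states that $|J_n(x)|\le bn^{-1/3}$ for all real $x$ and integers $n\ge1$. Hence

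$$
|v_n|\le b\,n^{-1/3}\,\|v\|. \tag{B1}
$$

**3. The expansion.** The relation $\chi+\beta_j\sin\chi=\Psi$ is Kepler's equation. Its Bessel-series solution [13, Sec. 17.2] gives

$$
\sin\chi=\sum_{k\ge1}a_{jk}\sin k\Psi,\qquad a_{jk}=(-1)^{k-1}\frac{2J_k(k\beta_j)}{k\beta_j}.
$$

Here $a_{j1}=a_j$. The bound $|J_k(y)|\le(y/2)^k/k!$ yields $|a_{jk}|\le(k\beta/2)^{k-1}/k!$.

Write $x_j\sin\tau+\theta_j=\psi_j+\Delta_j$. For part (a) take $\Delta_j=0$, and for part (b) take $\Delta_j=\theta_j-\pi/2$. Introduce a counting parameter $z$ by

$$
f_j(z)=z\rho_jW_j+\sin\varphi_j-\varphi_j,\qquad W_j=\sum_{k\ge1}a_{jk}z^{k-1}\sin k(\psi_j+z\Delta_j+\varphi_j). \tag{B2}
$$

The physical problem is $z=1$. Equations (5) and (B2) determine a unique formal series $\varphi_j=\sum_{l\ge1}\varphi_j^{(l)}z^l$ with coefficients in $\mathcal B$.

Define scalar series with nonnegative coefficients by

$$
\hat A=e^{\Delta z+\hat u+\beta z\hat A/2},\qquad \hat u=\lambda z\hat A+MS(\hat u),\qquad \hat u(0)=0 .
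$$

Lagrange inversion gives

$$
\hat A=\sum_{k\ge1}\frac{(k\beta z/2)^{k-1}}{k!}\,e^{k(\Delta z+\hat u)} .
$$

We say that a scalar series majorizes a series in $\mathcal B$ if it bounds the norms of its coefficients. Suppose that $\hat u$ majorizes every $\varphi_j$ through order $l-1$. Writing each sine as two exponentials shows that $\hat A$ majorizes $W_j$ through that order. Consequently $\rho_jz\hat A+S(\hat u)$ majorizes $f_j$ through order $l$. Equation (5) and the definitions of $\lambda$ and $M$ then show that $\hat u$ majorizes $\varphi_j$ through order $l$. By induction these statements hold at all orders.

Now iterate the two scalar equations, starting from $(0,0)$. The coefficients increase and stabilize order by order. By Eq. (8), the values at $z=1$ never exceed $(A,u)$. Thus $\hat A(1)\le A$ and $\hat u(1)\le u$. All the series converge absolutely for $|z|\le1$, and at $z=1$ they give a periodic solution with $|\varphi_j|\le u$.

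**4. Part (a).** The first-order term of $f_j$ is $\rho_ja_j\sin\psi_j$, whose $n$th Fourier coefficient is $\rho_ja_js_jJ_n(x_j)$. The remaining terms of $\bar f$ have total norm at most $\bar\rho(A-1)+S(u)$. Equation (B1) gives the claim.

**5. Part (b).** Here $\psi_j(\tau+\pi)=\pi-\psi_j(\tau)$. Since $\sin k(\pi-\Psi)=(-1)^{k-1}\sin k\Psi$, Eqs. (5) and (B2) are invariant under

$$
\varphi_j(\tau,z)\mapsto-\varphi_j(\tau+\pi,-z).
$$

Uniqueness of the formal series implies $f_j^{(l)}(\tau+\pi)=(-1)^{l+1}f_j^{(l)}(\tau)$. Only odd orders therefore contribute to even harmonics.

The first order contributes $\rho_ja_jJ_n(x_j)$. The odd orders $l\ge3$ of $\bar f$ have total norm at most

$$
\bar\rho\,\Big[\frac{\hat A(1)+\hat A(-1)}{2}-1\Big]+S(u).
$$

It remains to bound $\hat A(-1)$. At $z=-1$ we have $|\hat u|\le u$, $\hat A>0$ and $\hat u-MS(\hat u)=-\lambda\hat A<0$. By Eq. (8), the odd function $y-MS(y)$ is increasing on $[-u,u]$. Hence $\hat u<0$, and so $\hat u\le-\lambda\hat A$. It follows that

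$$
\hat A(-1)\le e^{-\Delta-(\lambda+\beta/2)\hat A(-1)} .
$$

The right side decreases with $\hat A(-1)$, so $\hat A(-1)\le A_-$. Equation (B1) again gives the claim.

**6. Stability.** The solution starting from rest obeys Eq. (5) with the convolutions beginning at $\tau=0$. As long as all $|\varphi_j|\le u$, we have $|f_j|\le\rho_j+S(u)$. This gives $|\varphi_j|\le\lambda+MS(u)<u$, so the solution never leaves that region.

In the same region,

$$
\Big|\frac{\partial f_j}{\partial\varphi_j}\Big|\le\frac{\rho_j}{1-\beta}+\cosh u-1 .
$$

By the last condition in Eq. (8), the right side of Eq. (5) is a contraction in the maximum norm. The kernels decay exponentially, so it remains a contraction when the norm is weighted by $e^{\Gamma\tau}$ with $\Gamma>0$ small. The equations for the two solutions differ only by an exponentially decaying contribution from $\tau<0$. Their difference is therefore $O(e^{-\Gamma\tau})$. ∎

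## Appendix C: Averages over the areas

*Proof of Eq. (10).* Both $n^{1/3}J_n(n)$ and $n^{2/3}J_n'(n)$ increase with $n$ [13, Sec. 8.54]. The tabulated values $J_{10}(10)=0.207486$ and $J_9(10)=0.291856$ [14] then give, for $n\ge10$,

$$
n^{1/3}J_n(n)>0.447,\qquad n^{2/3}J_n'(n)>0.391 .
$$

For $y\ge n$, Bessel's equation and Landau's bound imply

$$
(yJ_n')'=-\Big(y-\frac{n^2}{y}\Big)J_n\ge-2(y-n)\,b\,n^{-1/3},
$$

where the primes now denote $d/dy$. Put $y=n+pn^{1/3}$. Integrating and dividing by $y$ gives

$$
n^{2/3}J_n'(y)\ge0.391\,(1-pn^{-2/3})-0.675\,p^2 .
$$

For $n\ge100$, a second integration gives

$$
n^{1/3}J_n(y)\ge0.447+0.391p-0.01p^2-0.225p^3 .
$$

Set $p=\frac34+d$ with $|d|\le\frac34$. This polynomial exceeds $0.639-0.7d^2$ by at least $0.0007-0.0037|d|+0.015d^2$, which is positive. ∎

*Proof of Corollary 2.* Averaging Bessel's integral over the Gaussian variable $\zeta$ gives

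$$
\big\langle J_n(n+n\zeta)\big\rangle=\frac1{2\pi}\int_{-\pi/2}^{3\pi/2}e^{in(\sin\tau-\tau)}\,e^{-n^2\sigma_A^2\sin^2\tau/2}\,d\tau .
$$

Split the integral at $\pi/2$ and rescale by $n$ around $\tau=0$ and $\tau=\pi$. For odd $n$, dominated convergence gives

$$
n\big\langle J_n(n+n\zeta)\big\rangle\to\frac{1-e^{-2/\sigma_A^2}}{\sqrt{2\pi}\,\sigma_A}>0 .
$$

As $\rho=k_0n^{-2/3}\to0$, we have $\lambda,\beta=O(\rho)$. Equation (8) then holds with $\Delta=0$, $A=1+O(\rho)$ and $u=O(\rho)$. The error in part (a) is $O(\rho^2n^{-1/3})=O(k_0\rho/n)$, uniformly in the areas.

For small $k_0$, therefore, $|\langle\bar f_n\rangle|$ is at least a positive constant times $\rho/n\propto n^{-5/3}$. The prefactor in Eq. (6) has a nonzero limit, and $\langle|V_n|^2\rangle\ge|\langle V_n\rangle|^2$. The claim follows. ∎

## Appendix D: Proof of Proposition 2

Up to a shift of the time origin, each $F_j$ is a sum of two terms of the form $\sin(\varphi_j+x\sin\tau+\theta)$, with coefficients at most 1. Hence $|F_j|\le2$. Equations (3) and (4) give

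$$
V=(1-1/K)\,I_0R_L\,(\delta-\bar F),\qquad |\varphi_j'|\le\Lambda\equiv\alpha\big[2+(2+|\delta|)\max_kw_k\big].
$$

Write $e^{i\varphi_j}=\sum_lc_le^{il\tau}$. Parseval's identity gives $\sum_ll^2|c_l|^2\le\Lambda^2$. By the Cauchy–Schwarz inequality,

$$
\sum_l|c_l|\le1+\frac{\pi\Lambda}{\sqrt3},\qquad \sum_{|l|>n/2}|c_l|=O(\Lambda n^{-1/2}).
$$

The Fourier coefficients of $e^{i\varphi_j+ix\sin\tau}$ at $\pm n$ are $\sum_lc_lJ_{\pm n-l}(x)$. For $|l|\le n/2$ we use $|J_{\pm n-l}|\le b(n/2)^{-1/3}$, and for the other terms we use $|J_{\pm n-l}|\le1$. Thus $|\bar F_n|=O\big((1+\Lambda)n^{-1/3}\big)$, uniformly in the drive and in $N$. Substituting into $P_n=2|V_n|^2/R_L$ proves the proposition. ∎

## References

[1] P. Solinas, S. Gasparinetti, D. Golubev, and F. Giazotto, Sci. Rep. **5**, 12260 (2015).

[2] P. Solinas, R. Bosisio, and F. Giazotto, J. Appl. Phys. **118**, 113901 (2015).

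[3] A. Greco, X. Ballu, F. Giazotto, and A. Crippa, arXiv:2503.13259.

[4] A. Greco *et al.*, arXiv:2602.08890.

[5] A. A. Babenko *et al.*, in *2020 IEEE/MTT-S International Microwave Symposium*, p. 936.

[6] G. De Simoni and F. Giazotto, arXiv:2607.17992.

[7] R. Bosisio, F. Giazotto, and P. Solinas, J. Appl. Phys. **118**, 213904 (2015); arXiv:1505.06333.

[8] P. Hadley, M. R. Beasley, and K. Wiesenfeld, Phys. Rev. B **38**, 8712 (1988).

[9] A. Barone and G. Paternò, *Physics and Applications of the Josephson Effect* (Wiley, New York, 1982).

[10] D. G. McDonald, V. E. Kose, K. M. Evenson, J. S. Wells, and J. D. Cupp, Appl. Phys. Lett. **15**, 121 (1969).

[11] L. J. Landau, J. London Math. Soc. **61**, 197 (2000); Electron. J. Differ. Equ. Conf. **04**, 147 (2000).

[12] W. Rudin, *Fourier Analysis on Groups* (Interscience, New York, 1962).

[13] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, 1944).

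[14] M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (National Bureau of Standards, 1964), Chap. 9.
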